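\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{Energy-MeanPayoff Games Are coNP-complete in Dimension Two}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EN}{\mathtt{EN}}
\newcommand{\MP}{\mathtt{MP}}
\newcommand{\obj}{\mathtt{O}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\eps}{\varepsilon}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
We study turn-based games in which Maximizer must keep an energy level non-negative and also attain a positive mean payoff in a second dimension. For non-stochastic games, deciding the winner was known to be in \coNP, without a matching lower bound.

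We prove that the problem is \coNP-complete, even if all energy updates lie in $\{-1,0,1\}$. The same reduction shows that two-dimensional mean-payoff games, and two-dimensional energy games with unknown initial credit, are \coNP-complete. Earlier hardness proofs for these games needed an unbounded number of dimensions.

For stochastic games, almost-sure winning is \coNP-hard even if all rewards lie in $\{-1,0,1\}$. It is in \coNP\ for binary rewards and any number of mean-payoff dimensions.

Our winning strategies use the truncated energy counter that Dantam and Mayr analyzed for MDPs, and let it set a price for energy. The same device approximates the best energy-safe mean payoff of a non-stochastic game with polynomially many calls to a solver for one-dimensional games.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Background.}
A turn-based stochastic game is played on a finite graph. Each state belongs to a controller (Maximizer), to a hostile environment (Minimizer), or to chance. Dropping Minimizer gives a Markov decision process (MDP), and dropping chance gives a non-stochastic game. Resources are modelled by vectors of integer rewards on the edges.

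The \emph{Energy objective} asks that the initial energy plus the rewards collected so far is never negative. The \emph{MeanPayoff objective} bounds the long-run average reward from below. A battery-powered device needs both, for different quantities: it must not run flat, and it should do useful work at a positive rate. This conjunction is the \emph{Energy-MeanPayoff} objective. We determine the complexity of deciding who wins it.

\subparagraph{Related work.}
In one dimension, mean-payoff games have memoryless optimal strategies \cite{EM79}, lie in $\NP\cap\coNP$ \cite{ZP96}, and are equivalent to energy games \cite{BFLMS08}. Almost-sure winning for \emph{Energy-Parity} is in $\NP\cap\coNP$ for MDPs \cite{MSTW17} and for stochastic games \cite{MSTW21}. Recent preprints give quasi-polynomial algorithms for mean-payoff games \cite{OAIa}, for their stochastic version \cite{OAIb}, and for mean-payoff parity games \cite{OAIc}.

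\emph{Multidimensional} mean-payoff games, and multidimensional energy games with unknown initial credit, are \coNP-complete \cite{VCDHRR15}. The upper bound for mean payoff extends to almost-sure winning in stochastic games \cite{CD16}. The hardness proof spends separate dimensions on each variable of a formula. For a fixed number of dimensions, the non-stochastic games can be solved in pseudo-polynomial time \cite{Cha13,CV17,JLS15,CJLS17}. For a fixed dimension $d\ge2$ and binary rewards, the only lower bound that we know of is the one inherited from $d=1$. (Hardness in fixed dimension is known for two different problems: when Maximizer must play memorylessly \cite{VCDHRR15}, and when the initial credit is prescribed for several energy dimensions \cite{CS14}.)

Non-stochastic \emph{Energy-MeanPayoff} games, with one dimension of each kind, were introduced by Bruy\`ere, Hautem, Randour and Raskin \cite{BHRR19}. They solve the one-player case in polynomial time. They place the two-player case in \coNP\ and in pseudo-polynomial time, but do not show that it is \coNP-hard. To our knowledge this gap has remained open.

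Dantam and Mayr \cite{DM24} treat Energy-MeanPayoff in MDPs. They prove that almost-sure winning needs only finite memory and is decidable in pseudo-polynomial time. Their strategies record the energy up to a bound and forget any excess. They do not consider games.

\subparagraph{Our contribution.}
We show that Energy-MeanPayoff games are \coNP-complete. Two dimensions suffice for hardness, and the reduction also settles multidimensional energy and mean-payoff games in every fixed dimension $d\ge2$. Thus the quasi-polynomial algorithms for one dimension do not extend to two, unless all of \NP\ has quasi-polynomial algorithms.

For stochastic games we obtain hardness with rewards in $\{-1,0,1\}$. Hence, unless $\mathsf{P}=\NP$, the pseudo-polynomial algorithms of \cite{BHRR19} and \cite{DM24} have no common generalization. We also prove a matching \coNP\ upper bound for stochastic games with binary rewards, for both given and unknown initial energy.\footnote{This upper bound is for strictly positive mean payoff. We do not treat the upper bound for non-strict thresholds in stochastic games. The lower bounds hold for both kinds of threshold.} Finally, in non-stochastic games the hardness depends on exponential precision: \Cref{sec:related} gives an approximation scheme.

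Several ingredients come from earlier work. The truncated counter is the idea of \cite{DM24}, and the underlying alternation between Gain and Bailout goes back to \cite{MSTW17}. Weighted sums of the dimensions are used in \cite{CV17}. Choosing the weights from a current deficit, and analyzing this with a quadratic potential, is familiar from approachability \cite{Bla56} and queueing control \cite{Nee10}. Repeated folding is a known way to create exponentially many linear pieces, e.g., in neural networks \cite{Tel16}. What is new in the reduction is that a small game can fold the price of energy, and so read a whole truth assignment from it.

\section{Preliminaries}\label{sec:prelim}

\subparagraph{Games.}
A \emph{game} $\G$ has a finite directed graph $(S,E)$ in which every state has an outgoing edge. The states are partitioned into those of Maximizer, those of Minimizer, and random states. Each random state carries a rational distribution with full support on its outgoing edges. Rewards are given by $r\colon E\to\{-R,\dots,R\}^d$, with components $r_1,\dots,r_d$. Numbers are written in binary, and $|\G|$ is the length of the encoding. The game is \emph{non-stochastic} if it has no random states. It is an \emph{MDP} if Minimizer has no choices.

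\subparagraph{Strategies.}
A \emph{run} is an infinite path. A \emph{strategy} of a player maps each finite path that ends in one of the player's states to a distribution on the outgoing edges. A path is \emph{compatible} with a strategy if the strategy gives positive probability to each of that player's moves on it. A \emph{finite-memory} strategy is implemented by an automaton with finitely many modes. We write MD and MR for memoryless deterministic and memoryless randomized strategies. Fixing an MD strategy $\tau$ of Minimizer yields an MDP $\G[\tau]$. An initial state and a pair of strategies define a probability measure on runs in the usual way.

\subparagraph{Objectives.}
Let $Y_j(t)$ be the sum of the rewards in dimension $j$ over the first $t$ steps. A run is in $\EN_j(k)$ if $k+Y_j(t)\ge0$ for all $t$. It is in $\MP_j(>\nu)$ if $\liminf_t Y_j(t)/t>\nu$, and $\MP_j(\ge\nu)$ is defined likewise. The Energy-MeanPayoff objective with initial energy $k\in\N$ is
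\[
\obj(k)=\EN_1(k)\cap\bigcap_{j=2}^{d}\MP_j(>0).
\]
Maximizer \emph{wins} an objective from a state $s$ if he has a strategy that satisfies it with probability $1$ against every strategy of Minimizer. In the decision problem with \emph{given initial energy}, the input is $(\G,s,k)$ and we ask whether he wins $\obj(k)$ from $s$. With \emph{unknown initial energy}, we ask whether he does so for some $k$. For non-stochastic games, our reduction yields deterministic strategies that win on every run, so it also applies to the usual sure semantics.

Suppose that $\sigma$ wins $\obj(k)$. Then every finite path compatible with $\sigma$ respects the energy condition. Moreover, the continuation of $\sigma$ after such a path wins with the energy present at its end. The same holds if the mean-payoff part is replaced by another condition that ignores finite prefixes.

\subparagraph{End components and flows.}
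An \emph{end component} of an MDP is a non-empty, strongly connected set $D$ of edges that contains all outgoing edges of its random states. A \emph{flow} on $D$ is a distribution $f$ on $D$ such that inflow equals outflow at each state, and the outflow of each random state is split according to its distribution. We write $r_j\cdot f=\sum_e r_j(e)f(e)$. We use the following standard facts; see, e.g., \cite{BBCFK14}.
\begin{itemize}
\item Maximal end components are disjoint and computable in polynomial time.
\item The flows on $D$ form a polytope, and some flow is positive on all of $D$. For any such flow $f$, choosing edges in proportion to $f$ almost surely gives mean payoff $r_j\cdot f$ in each dimension $j$.
\item A finite-memory strategy induces a finite Markov chain. Each bottom strongly connected component (BSCC) of this chain uses the edges of an end component. Its edge frequencies form a flow $f$, and almost all runs in it have mean payoff $r_j\cdot f$.
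\end{itemize}

\subparagraph{Results from the literature.}
The upper bound relies on two published theorems.

\begin{theorem}[\cite{DM24}]\label{thm:dm}
If Maximizer wins $\obj(k)$ from a state of an MDP, then he wins it with a finite-memory strategy.
\end{theorem}

\begin{theorem}[\cite{MSTW17,MSTW21}]\label{thm:buchi}
Given an MDP, a state and a parity condition, it is in $\NP\cap\coNP$ to decide whether, for some $k$, Maximizer wins the conjunction of $\EN_1(k)$ and the parity condition.
\end{theorem}

We need only B\"uchi conditions, and call these instances \emph{Energy-B\"uchi queries}.

\section{The Main Result}\label{sec:result}

\begin{theorem}\label{thm:main}
Consider the problem whether Maximizer wins the Energy-MeanPayoff objective from a given state. The following hold both for given and for unknown initial energy.
\begin{enumerate}
\item\label{it:det} The problem is \coNP-hard for non-stochastic games with $d=2$ and all rewards of dimension $1$ in $\{-1,0,1\}$.
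\item\label{it:stoch} It is \coNP-hard for stochastic games with $d=2$, $R=1$ and all probabilities equal to $1/2$.
\item\label{it:upper} It is in \coNP\ for arbitrary stochastic games, with $d$ part of the input.
\end{enumerate}
\end{theorem}

\Cref{sec:det,sec:stoch,sec:upper} each prove one item. First we describe the idea of the reduction.

The game is played in rounds. A round changes the energy by $a=\pm1$ and yields a reward $w$ in dimension $2$. If energy has \emph{price} $\lambda\ge0$, then the round is worth $w+\lambda a$. Suppose that, at some price, Minimizer can make every round worth at most $-1$. Then she wins, because Maximizer cannot spend more energy than he has.

We hide a truth assignment in the single number $\lambda$. Repeated folding, $y\mapsto|y|-c$, produces numbers $g_1(\lambda),\dots,g_n(\lambda)$ whose signs run through all $2^n$ patterns as $\lambda$ grows. A game needs only two states per fold, since $|y|=\max(y,-y)$ and $-|y|=\min(y,-y)$. On top of this the players evaluate a formula. Minimizer then has a good price exactly if the formula can be falsified.

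If the formula is valid, Maximizer has a good reply to every price. However, nobody tells him a price, and he must keep the energy non-negative at all times. Here we use the idea of \cite{DM24}. The strategy there records the energy in a range $[0,b]$ and forgets any excess. It plays a memoryless \emph{Gain} strategy when the record is high, and a \emph{Bailout} strategy that restores energy when the record is low. Forgetting causes unnecessary Bailouts. These are rare, because Gain drifts upwards in all dimensions.

Against Minimizer, such a Gain strategy need not exist (\Cref{rem:nogain}). We keep the truncated counter $x$, but let it select among exponentially many strategies, by setting the price to $b-x$. At the top of the range the price is zero, so forgetting costs nothing. At the bottom it is so high that the best reply is a Bailout. Minimizer may be able to force many Bailouts. To do so she must push the counter down through all the prices, and the reward she concedes on the way pays for the recovery.

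\section{Proof of \Cref{it:det}}\label{sec:det}

We reduce from the \coNP-complete validity problem for formulas in disjunctive normal form. Let $\varphi=C_1\vee\dots\vee C_m$, where each $C_j$ is a non-empty conjunction of literals over $z_1,\dots,z_n$. Put $c_i=2^{n+1-i}$ for $0\le i<n$, and define
\[
g_1(\lambda)=\lambda-c_0,\qquad g_{i+1}(\lambda)=|g_i(\lambda)|-c_i\quad(1\le i<n).
\]

\begin{lemma}\label{lem:fold}
For every truth assignment there is a $\lambda>0$ such that, for all $i$, we have $g_i(\lambda)\ge2$ if $z_i$ is true and $g_i(\lambda)\le-2$ if $z_i$ is false.
\end{lemma}
\begin{proof}
Let $\xi_i=1$ if $z_i$ is true, and $\xi_i=-1$ otherwise. Define $y_n=2\xi_n$ and $y_i=\xi_i(y_{i+1}+c_i)$ for $i<n$. We claim that $2\le\xi_iy_i\le c_{i-1}-2$. For $i=n$ this holds because $c_{n-1}=4$. If it holds for $i+1$, then $|y_{i+1}|\le c_i-2$, and so $\xi_iy_i=y_{i+1}+c_i$ lies between $2$ and $2c_i-2=c_{i-1}-2$.

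Let $\lambda=y_1+c_0\ge2$. Then $g_1(\lambda)=y_1$. Since $|y_i|-c_i=y_{i+1}$, induction gives $g_i(\lambda)=y_i$ for all $i$.
\end{proof}

\begin{definition}\label{def:game}
In the non-stochastic game $\G_\varphi$, Maximizer owns the initial state $s_0$ and the states $p_1,\dots,p_n$. Minimizer owns $u_1,\dots,u_m$ and $q_1,\dots,q_n$. The edges and their rewards are as follows, for $1\le j\le m$.
\[
\begin{array}{lll}
s_0\to u_j & (0,+1) & \\
u_j\to p_i & (0,0) & \text{if $z_i$ occurs positively in $C_j$}\\
u_j\to q_i & (0,0) & \text{if $\neg z_i$ occurs in $C_j$}\\
p_{i+1}\to p_i,\ \ p_{i+1}\to q_i & (0,-c_i) & \text{for $1\le i<n$}\\
q_{i+1}\to p_i,\ \ q_{i+1}\to q_i & (0,+c_i) & \text{for $1\le i<n$}\\
p_1\to s_0 & (+1,-c_0) & \\
q_1\to s_0 & (-1,+c_0) &
\end{array}
\]
\end{definition}

A \emph{round} is a path from $s_0$ to the next visit of $s_0$. It has at most $n+2$ edges, and only its last edge changes the energy. Let $b=2^{n+2}$. The total reward $(a,w)$ of a round satisfies $a\in\{-1,+1\}$ and $|w|\le1+\sum_ic_i<b$.

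The next lemma relates the worth of a round to the formula.

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item If $\varphi$ is valid, then for every $\lambda$ Maximizer has an MD strategy $\sigma_\lambda$ that ensures $w+\lambda a\ge1$ in every round.
\item If $\varphi$ is not valid, then for some $\lambda>0$ Minimizer has an MD strategy that ensures $w+\lambda a\le-1$ in every round.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\lambda$ and give each edge the weight $r_2+\lambda r_1$. One round is a finite acyclic game. Backward induction yields its value $F(\lambda)$ and optimal MD strategies for both players.

The value of the rest of the round is $g_i(\lambda)$ at $p_i$ and $-g_i(\lambda)$ at $q_i$. For $i=1$ this is read off the last two edges in \Cref{def:game}. Given the claim for $i$, the values at $p_{i+1}$ and $q_{i+1}$ are
\[
\max(g_i,-g_i)-c_i=g_{i+1}\qquad\text{and}\qquad\min(g_i,-g_i)+c_i=-g_{i+1}.
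\]
Assign the number $g_i(\lambda)$ to the literal $z_i$, and $-g_i(\lambda)$ to $\neg z_i$. Then $F(\lambda)-1$ is the maximum over $j$ of the least number assigned to a literal of $C_j$.

Suppose that $\varphi$ is valid. Make $z_i$ true iff $g_i(\lambda)\ge0$. Every true literal has a non-negative number, and some $C_j$ consists of true literals. Hence $F(\lambda)\ge1$.

Otherwise apply \Cref{lem:fold} to a falsifying assignment. For the resulting $\lambda$, every $C_j$ contains a literal with number at most $-2$. Hence $F(\lambda)\le-1$.
\end{proof}

Now we combine the strategies $\sigma_\lambda$ by means of a truncated counter.

\begin{lemma}\label{lem:counter}
If $\varphi$ is valid, then Maximizer has a deterministic strategy with $b+1$ memory modes such that every compatible run from $s_0$ satisfies $\EN_1(0)$ and collects at least $(T-b^2)/2$ in dimension $2$ during its first $T$ rounds, for all $T$.
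\end{lemma}
\begin{proof}
The memory is a counter $x\in\{0,\dots,b\}$, initially $0$. During a round Maximizer plays $\sigma_\lambda$ with $\lambda=b-x$. After a round with reward $(a,w)$ he sets the counter to $\min(b,x+a)$.

If $x=0$ then $w+ba\ge1$. Since $w<b$, this forces $a=+1$, so the round is a Bailout. Therefore the counter stays in its range. It never exceeds the true energy, which proves $\EN_1(0)$.

Let $\lambda$ and $\lambda'$ be the prices before and after a round. Then $\lambda'=\max(0,\lambda-a)$, and hence $\lambda'^2\le(\lambda-a)^2=\lambda^2-2\lambda a+1$. By \Cref{lem:round},
\[
w\ \ge\ 1-\lambda a\ \ge\ \frac12+\frac{\lambda'^2-\lambda^2}{2}.
\]
Sum this over $T$ rounds. The last term telescopes, and the initial price is $b$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}(\Cref{it:det})]
The game $\G_\varphi$ is computable in polynomial time. If $\varphi$ is valid, the strategy of \Cref{lem:counter} ensures $\EN_1(0)$ and a mean payoff of at least $1/(2n+4)$ in dimension $2$. So Maximizer wins $\obj(0)$.

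If $\varphi$ is not valid, let Minimizer play the strategy of \Cref{lem:round}. Every compatible run satisfies
\begin{equation}\label{eq:no}
\limsup_{t\to\infty}\frac{Y_2(t)+\lambda Y_1(t)}{t}\le-\frac1{n+2}.
\end{equation}
On a run in $\EN_1(k)$ we have $Y_1\ge-k$, and so $\limsup_tY_2(t)/t<0$. Thus no compatible run is in $\obj(k)$, for any $k$.
\end{proof}

\begin{remark}\label{rem:nogain}
Take $n=2$ and the valid formula $z_2\vee\neg z_2$, so $c_0=8$ and $c_1=4$. Here no MR strategy has positive drift in both dimensions against all strategies of Minimizer. Suppose that it enters $q_2$ with probability $\pi$, and moves from $p_2$ to $p_1$ with probability $(1+\delta)/2$. If Minimizer always moves to $q_1$, then the expected energy change per round is $(1-\pi)\delta-\pi$. So $\delta>0$ is necessary. If she always moves to $p_1$, then the expectation of $w$ is $1-(1-\pi)(4+8\delta)-4\pi\le-3$.
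\end{remark}

\section{Proof of \Cref{it:stoch}}\label{sec:stoch}

In $\G_\varphi$ only dimension $2$ has large rewards, and they are powers of two up to sign. We replace them by small rewards that are paid with small probability.

\begin{definition}\label{def:coins}
The game $\G'_\varphi$ is obtained from $\G_\varphi$ by replacing each edge $e=(u,v)$ with reward $(a,\pm2^j)$ as follows. Let $\ell=n+1-j$, and add new states $e_0,\dots,e_\ell$. The edge $u\to e_0$ has reward $(a,0)$. For $i<\ell$, the state $e_i$ is random, and moves to $e_{i+1}$ or to $v$ with probability $1/2$ each and reward $(0,0)$. The state $e_\ell$ belongs to Maximizer. Its only edge leads to $v$ and has reward $(0,\pm1)$, with the sign of the original reward.
\end{definition}

\begin{proof}[Proof of \Cref{thm:main}(\Cref{it:stoch})]
The game $\G'_\varphi$ has polynomial size. Each of its runs projects to a run of $\G_\varphi$, and one edge of the projection takes between $1$ and $n+3$ steps. Both runs see the same energy changes.

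In dimension $2$, the gadget for $e$ pays $2^{-(n+1)}r_2(e)$ in expectation. Let $Y_2'$ denote the sums in $\G'_\varphi$, and $Y_2$ those of the projection. Under any pair of strategies, the value of $Y_2'-2^{-(n+1)}Y_2$ after $N$ projected edges is a martingale in $N$ with bounded increments. By the Azuma--Hoeffding inequality and the Borel--Cantelli lemma, it is $o(N)$ almost surely.

If $\varphi$ is valid, Maximizer applies the strategy of \Cref{lem:counter} to the projection. Then $\EN_1(0)$ holds on every run, and $\MP_2(>0)$ holds almost surely. If $\varphi$ is not valid, Minimizer applies her strategy from \Cref{lem:round}. By \eqref{eq:no}, almost surely
\begin{equation}\label{eq:nostoch}
\limsup_{t\to\infty}\frac{2^{n+1}Y'_2(t)+\lambda Y'_1(t)}{t}<0 .
\end{equation}
Hence $\obj(k)$ has probability $0$ for every $k$ and every strategy of Maximizer.
\end{proof}

The best winning probability in $\G'_\varphi$ is either $0$ or $1$. So even approximating it with an error below $1/2$ is \coNP-hard.

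\section{The Upper Bound (Proof of \Cref{it:upper})}\label{sec:upper}

We begin with unknown initial energy. First we reduce games to MDPs, and then we solve MDPs with Energy-B\"uchi queries. The case of given initial energy is reduced to this one at the end.

The first step is the usual edge-splitting argument; compare \cite{VCDHRR15,GK23}.

\begin{lemma}\label{lem:md}
Suppose that, for every MD strategy $\tau$ of Minimizer, Maximizer wins $\obj(k_\tau)$ from $s$ in $\G[\tau]$ for some $k_\tau$. Then he wins $\obj(k)$ from $s$ in $\G$ for some $k$.
\end{lemma}
\begin{proof}
We use induction on the number of Minimizer's edges. If she has no choices, there is nothing to prove. Otherwise split the edges at one of her states $v$ into two non-empty sets, giving games $\G_1$ and $\G_2$. By induction Maximizer wins from $s$ in both, with some initial energies. If his strategy for $\G_2$ never allows a visit to $v$, then it also wins in $\G$. So we may assume that he has strategies $\sigma_1$, winning $\obj(k_1)$ from $s$ in $\G_1$, and $\sigma_2$, winning $\obj(k_2)$ from $v$ in $\G_2$.

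Cut a run of $\G$ at its visits to $v$. The initial segment belongs to \emph{part 1}. Every later segment belongs to \emph{part $i$} if its first edge is in $\G_i$. Maximizer plays $\sigma_i$ on the concatenation of the segments of part $i$. Each part is compatible with its strategy, so $\EN_1(k_1+k_2)$ holds.

Fix a strategy of Minimizer. Generate the run from three independent sequences of random numbers. The sequence $\omega_0$ resolves her randomization, and $\omega_i$ resolves the random states and Maximizer's randomization in part $i$. For fixed $\omega_0$ and $\omega_2$, her choices in part 1 are a function of the history of part 1. This function is undefined where the run stays in part 2 forever. Extending it arbitrarily gives a strategy in $\G_1$. By Fubini's theorem, part 1 is therefore almost surely finite or in $\obj(k_1)$. The same argument applies to part 2.

So almost surely there are $\eta>0$ and $K$ such that, in each dimension $j\ge2$, the first $t'$ steps of either part collect at least $\eta t'-K$, for all $t'$ up to the length of that part. Then $Y_j(t)\ge\eta t-2K$ for all $t$.
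\end{proof}

Now let $\M$ be an MDP. An edge $e$ of an end component $D$ is \emph{repeatable in $D$} if, from the source of $e$ and with some initial energy, Maximizer can almost surely stay in $D$, satisfy the energy condition, and take $e$ infinitely often. This is an Energy-B\"uchi query. We call $D$ \emph{sustainable} if all its edges are repeatable in $D$. We call it \emph{flat} if all its cycles have total reward $0$ in dimension $1$.

The following lemma parallels the distinction between two types of end components in \cite{DM24}. Its hypothesis can be tested one edge at a time.

\begin{lemma}\label{lem:bailout}
Let $D$ be sustainable and not flat. Then there are a constant $K_0$ and an MR strategy $\beta$ in $D$ such that, from every state of $D$, the strategy $\beta$ ensures $\EN_1(K_0)$ and almost surely $\MP_1(>0)$. In particular, some flow $f$ on $D$ has $r_1\cdot f>0$.
\end{lemma}
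\begin{proof}
We first show that from every state $q$, with some initial energy, Maximizer can stay in $D$, satisfy the energy condition, and almost surely take \emph{every} edge infinitely often. Suppose that a strategy $\sigma$ from $q$ achieves this for a non-empty set $A\subsetneq D$ of edges. Initially $A$ consists of one edge leaving $q$. By strong connectivity, some edge $e\notin A$ starts at an endpoint $v$ of an edge in $A$. Let $\sigma'$ witness that $e$ is repeatable. Both strategies almost surely visit $v$ infinitely often.

Run them in turns, each on its own part of the history. A turn ends at $v$, once the active strategy has taken each of its required edges in that turn. Every turn ends almost surely, and the sum of the two initial energies suffices. This adds $e$ to $A$, and we repeat until $A=D$.

Let $h(q)$ be the least initial energy for this objective from $q$. For an edge $e=(u,v)$ of $D$, put $\hat r(e)=h(u)+r_1(e)-h(v)$. The \emph{slack} is the current energy minus $h$ of the current state. It changes by $\hat r(e)$ along $e$. Under a strategy that wins this objective, the slack is never negative. Starting with slack $0$, we see that $\hat r\ge0$ on all edges of random states, and on at least one edge of every other state.

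Consider a winning strategy from any state $q$ with slack $0$. Suppose that it never takes an edge with $\hat r>0$. Then it takes only edges with $\hat r=0$. Since it takes all edges, $D$ is flat, contrary to the assumption. So from every $q$, some path of edges with $\hat r\ge0$ contains an edge with $\hat r>0$.

Let $\beta$ choose uniformly among the edges with $\hat r\ge0$. The slack never decreases, so $K_0=\max_qh(q)$ suffices. Every BSCC of the induced chain contains an edge with $\hat r>0$. Its flow $f$ thus satisfies $r_1\cdot f=\hat r\cdot f>0$.
\end{proof}

We compute a family $\D$ of disjoint sustainable end components as follows. Start with all edges of $\M$. Compute the maximal end components contained in the current set of edges. Delete the edges outside them, and the edges that are not repeatable in their component. Repeat until nothing changes, and let $\D$ be the remaining components.

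This takes at most $|E|+1$ iterations. An edge that is repeatable in an end component is also repeatable in every larger one. Hence every sustainable end component of $\M$ is contained in a member of $\D$.

We call $D\in\D$ \emph{good} if it has a flow $f$ such that $r_j\cdot f>0$ for all $j\ge2$ and, unless $D$ is flat, also $r_1\cdot f>0$.

\begin{lemma}\label{lem:mdp}
Maximizer wins $\obj(k)$ from $s$ in $\M$ for some $k$ iff, with some initial energy, he can almost surely reach a good member of $\D$ without violating the energy condition on the way. Consequently, the problem with unknown initial energy for MDPs is in $\NP\cap\coNP$.
\end{lemma}
\begin{proof}
Suppose that he wins $\obj(k)$. By \Cref{thm:dm} he does so with finite memory, and almost surely the run enters a BSCC of the induced chain. Consider a reachable BSCC, with flow $f$. The strategy itself witnesses that its edges form a sustainable end component, which therefore lies in some $D\in\D$. We have $r_j\cdot f>0$ for $j\ge2$. We also have $r_1\cdot f\ge0$, as otherwise the energy would tend to $-\infty$. If $D$ is flat, then $f$ shows that it is good. If not, mix $f$ with a small multiple of the flow from \Cref{lem:bailout}. So $D$ is good in both cases.

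For the converse, additional initial energy is still present on arrival in a good component $D$. So it suffices to win from each state of $D$ with some initial energy. By mixing, we may assume that the flow witnessing goodness is positive on all of $D$. Let $\gamma$ be the corresponding MR strategy. If $D$ is flat, then the energy drops by at most $|S|R$, and $\gamma$ wins.

Otherwise $\gamma$ almost surely has positive mean payoff in all $d$ dimensions. So there is a $K$ such that, from every state of $D$, it satisfies $\EN_1(K)$ with probability at least $1/2$. Take $\beta$ and $K_0$ from \Cref{lem:bailout}, and start with energy at least $K_0$. Play $\beta$ (Bailout) until the energy is at least $K_0+R+K$. Then play $\gamma$ (Gain) until it falls below $K_0+R$, and repeat. Each Bailout starts with energy at least $K_0$, so the energy condition holds. Each Bailout ends almost surely, and each Gain phase lasts forever with probability at least $1/2$. Almost surely the run eventually follows $\gamma$ forever, and so it satisfies the mean-payoff conditions.

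Finally, computing $\D$ takes polynomially many Energy-B\"uchi queries. Flatness is tested by fitting a potential along a spanning tree, and goodness by linear programming. The reachability condition is one more query, in which the states of good components become accepting sinks with reward $0$. The claim follows from \Cref{thm:buchi} and $\mathsf{P}^{\NP\cap\coNP}=\NP\cap\coNP$.
\end{proof}

For given initial energy $k$ we allow Minimizer to restart the game, as in the reduction from energy games to mean-payoff games in \cite{BFLMS08}. A bonus compensates Maximizer for the restarts.

\begin{definition}\label{def:reset}
Fix $\G$, $s$ and $k$. For $B\in\N$, the game $\G_B$ is obtained by splitting each edge $e=(u,v)$ into $u\to v_e\to v$, where $v_e$ is a new state of Minimizer. The first half inherits the reward and probability of $e$, and the second half has reward $0$. In addition there is a \emph{reset edge} $v_e\to s$ with reward $(k,B,\dots,B)$.
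\end{definition}

The extra steps halve all mean payoffs, which does not affect their signs. The MD strategies of Minimizer in $\G_B$ do not depend on $B$.

\begin{lemma}\label{lem:reset}
For all sufficiently large $B$, Maximizer wins $\obj(k)$ from $s$ in $\G$ iff, for every MD strategy $\tau$ of Minimizer, he wins $\obj(k')$ from $s$ in $\G_B[\tau]$ for some $k'$.
\end{lemma}
\begin{proof}
Suppose that he wins $\obj(k)$ in $\G$. Fix $\tau$, and let $\tau_0$ be its restriction to the states of $\G$. By \Cref{thm:dm}, a finite-memory strategy $\sigma$ wins $\obj(k)$ in $\G[\tau_0]$. In $\G_B[\tau]$ he plays $\sigma$ and restarts it after each reset. The energy after a reset is at least $k$, so $\EN_1(k)$ holds.

Apart from its rewards, the induced finite chain does not depend on $B$. A reachable BSCC without a reset edge is a copy of a reachable BSCC for $\sigma$ in $\G[\tau_0]$, so its mean payoffs in dimensions $j\ge2$ are positive. In any other BSCC resets have positive frequency, so these mean payoffs are positive for large $B$. There are finitely many $\tau$, and thus one bound on $B$ works for all of them.

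Conversely, \Cref{lem:md} gives a strategy $\sigma$ that wins some $\obj(k')$ in $\G_B$. Call a reset \emph{justified} if the rewards in dimension $1$ since the previous reset (or the start) sum to less than $-k$. Consider the finite paths compatible with $\sigma$ that are empty or end with a reset, and in which all resets are justified. If such a path has $j$ resets, then its total reward in dimension $1$ is at most $-j$. Hence $j\le k'$.

Choose such a path $\rho$ with $j$ maximal. It ends in $s$. No reset-free continuation of $\rho$ that is compatible with $\sigma$ has a sum below $-k$, since Minimizer could then make one more justified reset. The continuation of $\sigma$ after $\rho$ also satisfies the mean-payoff conditions almost surely if Minimizer never resets. It therefore wins $\obj(k)$ in $\G$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}(\Cref{it:upper})]
We give \NP\ algorithms for the complements. For unknown initial energy, guess an MD strategy $\tau$ of Minimizer. Then verify, using \Cref{lem:mdp}, that Maximizer does not win in $\G[\tau]$ with any initial energy. This is correct by \Cref{lem:md}.

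For given initial energy, do the same in $\G_B$ for a sufficiently large $B$. This is correct by \Cref{lem:reset}. We do not need to compute $B$. In $\G_B[\tau]$, the family $\D$ and the flatness of its members depend only on dimension $1$. If $D\in\D$ has no reset edge, then its goodness does not depend on $B$ either.

If $D$ has a reset edge, take a flow $f$ that is positive on all of $D$. If $D$ is not flat, then by \Cref{lem:bailout} and mixing we can also ensure $r_1\cdot f>0$. For large $B$ this flow has $r_j\cdot f>0$ for all $j\ge2$. So the algorithm simply declares every such $D$ good.
\end{proof}

\section{Related Games and Approximation}\label{sec:related}

The strategies in our reduction satisfy more than was needed, so the lower bound carries over to other objectives.

\begin{corollary}\label{cor:others}
For non-stochastic games with $d=2$, it is \coNP-complete to decide whether Maximizer wins
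\begin{enumerate}
\item $\EN_1(k_1)\cap\EN_2(k_2)$ for some $k_1,k_2$;
\item $\MP_1(\ge0)\cap\MP_2(\ge0)$;
\item $\EN_1(k)$ together with a mean-payoff condition in dimension $2$, for some $k$, in each of the four variants of \cite{BHRR19} ($>0$ or $\ge0$, and $\liminf$ or $\limsup$).
\end{enumerate}
Under the strong exponential time hypothesis \cite{IP01}, none of these problems can be solved in time $|S|^{O(1)}R^{1-\delta}$ for any $\delta>0$. For stochastic games, the second problem is \coNP-hard even for $R=1$.
\end{corollary}
\begin{proof}
Membership in \coNP\ is shown in \cite{VCDHRR15} for the first two problems and in \cite{BHRR19} for the third. If $\varphi$ is valid, then the strategy of \Cref{lem:counter} wins all these objectives in $\G_\varphi$, with $k=k_1=0$ and $k_2=b^2$. Each objective implies $\liminf_tY_1(t)/t\ge0$ and $\limsup_tY_2(t)/t\ge0$. If $\varphi$ is not valid, then Minimizer excludes this by \eqref{eq:no}.

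For the running time, note that $\G_\varphi$ has $2n+m+1$ states and $R=2^{n+1}$. For stochastic games, use $\G'_\varphi$ and \eqref{eq:nostoch}.
\end{proof}

Padding with zero rewards extends the first two items to every fixed $d\ge2$.

The gap in our reduction is exponentially small relative to the rewards. We conclude by showing that a counter with few prices suffices for approximation. Let $\G$ be non-stochastic with $d=2$, and let $R_1,R_2\ge1$ bound the absolute rewards in the two dimensions. Let $\opt(s)$ be the supremum of all $\nu$ such that Maximizer wins $\EN_1(k)\cap\MP_2(\ge\nu)$ from $s$ for some $k$, with $\sup\emptyset=-\infty$.

\begin{proposition}\label{prop:approx}
With an oracle for one-dimensional mean-payoff games, one can decide whether $\opt(s)=-\infty$, and otherwise approximate $\opt(s)$ within $\eps R_2$, in time polynomial in $|\G|$ and $1/\eps$.
\end{proposition}
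\begin{proof}
We may assume that $1/\eps\ge2$ is an integer. It suffices to achieve the error $4\eps R_2$. Let $N=|S|$. We use the prices $\lambda_0=0$ and $\lambda_j=(\eps R_2/R_1)(1+\eps)^{j-1}$ for $1\le j\le J$, where $J$ is least with $\lambda_J>2NR_2$. Then $J=O(\eps^{-1}\log(NR_1/\eps))$.

Fix a threshold $\nu\in[-R_2,R_2]$ and start with $U=S$. Suppose that for some $j$, in the subgame on $U$ with weights $r_2+\lambda_jr_1$, some states have mean-payoff value below $\nu$. Then remove all those states from $U$, and repeat. Throughout, Minimizer cannot leave $U$, and Maximizer is able to stay in it.

From a removed state, Maximizer does not win $\EN_1(k)\cap\MP_2(\ge\nu)$ for any $k$. Indeed, Minimizer forces either a visit to a state that was removed earlier, or an upper limit below $\nu$ for the average of $r_2+\lambda_jr_1$. The latter contradicts the objective.

We claim that $\opt(s)\ge\nu-4\eps R_2$ for all $s$ in the final set $U$. By \cite{EM79}, for each $j$ Maximizer has an MD strategy $\sigma_j$ in $U$ under which every cycle has average weight at least $\nu$ for $r_2+\lambda_jr_1$. A path splits into simple cycles and fewer than $N$ other edges. So a path of length $L$ compatible with $\sigma_j$, with total reward $(a,w)$, satisfies
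\[
w+\lambda_ja\ge\nu L-H,\qquad\text{where }H=N(2R_2+\lambda_JR_1).
\]
Since $\lambda_J>2NR_2$, no simple cycle compatible with $\sigma_J$ loses energy. Thus a path compatible with $\sigma_J$ loses at most $NR_1$, and $\sigma_J$ can serve as the Bailout strategy.

Choose an integer $L\ge2H/(\eps R_2)$, and put $\Delta=LR_1$ and $b=(J+1)\Delta$. The \emph{level} of a real number $y$ is $j(y)=\min(J,\max(0,\lfloor(b-y)/\Delta\rfloor))$. Maximizer keeps a counter $x$, initially $b$, and plays in phases of $L$ steps. During a phase he plays $\sigma_{j(x)}$. After a phase with reward $(a,w)$ he sets the counter to $\min(b,x+a)$.

For the energy condition, a phase of level below $J$ starts at $x>\Delta$ and loses at most $\Delta$. A maximal block of phases of level $J$ therefore starts at $x>0$. It involves no truncation, and it loses at most $NR_1$. So the initial energy $b+NR_1$ suffices.

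For the mean payoff, let $\Psi(y)=-\int_y^b\lambda_{j(z)}\,dz$. This potential is non-positive, and it vanishes for $y\ge b-\Delta$. In particular, truncation does not change it. In a phase with price $\lambda=\lambda_{j(x)}$ it changes by $\mu a$, where $\mu$ is an average of the prices of level $j(x)$ and its neighbours. Hence $\mu=(1+\theta)\lambda+\eta$ for some $|\theta|\le\eps$ and $|\eta|\le\eps R_2/R_1$. This gives
\[
w+\mu a=(1+\theta)(w+\lambda a)-\theta w+\eta a\ \ge\ \nu L-3\eps R_2L-2H\ \ge\ (\nu-4\eps R_2)L.
\]
Sum over the phases. Since $\Psi$ starts at $0$ and is never positive, the claim follows.

Now run the procedure for all multiples $\nu$ of $\eps R_2$ in $[-R_2,R_2]$. If $s$ is removed for $\nu=-R_2$, then Maximizer cannot even satisfy the energy condition, and $\opt(s)=-\infty$. Otherwise let $\nu$ be the largest threshold for which $s$ remains. Then $\nu-4\eps R_2\le\opt(s)\le\nu+\eps R_2$.
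\end{proof}

With the algorithm of \cite{OAIa} as the oracle, the running time is quasi-polynomial in $|\G|/\eps$. In contrast, the games $\G_\varphi$ show that approximation is \coNP-hard when $\eps$ is given in binary.

\end{document}
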